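# Which parapolar spaces come from buildings?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a locally connected parapolar space of symplectic rank at least 3, subject to a mild finiteness condition, is a quotient of a Grassmannian of a building with a diagram in an explicit class if and only if it satisfies one local axiom: three quadrangles around a point can be completed to a cube. The class contains all spherical Lie incidence geometries of symplectic rank at least 3. The cube axiom also characterizes the quotients of products of minuscule geometries. Finally, an axiom is needed in every rank: any polar spaces of bounded rank at least 3, embedded over a common field, are the symplecta of a highly symmetric strong parapolar space of diameter 2 that is not such a quotient.

## 1 Introduction

### 1.1 General context

The Buekenhout–Shult theorem describes polar spaces by one condition on points and lines. Cooperstein [7] introduced parapolar spaces in order to describe the other Grassmannians of buildings, the *Lie incidence geometries*, in the same spirit.

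The known characterizations add a hypothesis that selects some of these geometries. Often it restricts the set of points of a symplecton collinear with a given point [4, 5, 6, 7, 10]. De Schepper, Schillewaert, Van Maldeghem and Victoor [8] restrict the intersections of two symplecta instead. Two questions lie behind all this work. Is an extra hypothesis needed at all when the symplecta have large rank? If so, which hypothesis is both necessary and sufficient? We answer both.

### 1.2 Informal description of the Main Results

Three quadrangles that share a point, and pairwise share an edge, look like the corner of a cube. Our axiom asks for the eighth vertex, except in a degenerate position. Main Result 2.2 says that this, imposed only in the neighbourhood of each point, singles out the quotients of Lie incidence geometries.

No diagram is prescribed, the symplectic rank need not be constant, and a line may lie in many maximal singular subspaces. One statement therefore covers every node of $\mathsf E_6$, $\mathsf E_7$ and $\mathsf E_8$, the metasymplectic spaces, the projective and polar Grassmannians of symplectic rank at least 3, and many non-spherical types. Main Result 2.3 treats strong parapolar spaces and allows symplecta of rank 2.

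Main Result 2.4 shows that without the axiom the exceptional series does not stop. There are strong parapolar spaces of diameter 2 of every symplectic rank at least 3, and of mixed ranks. We know of no earlier examples of diameter 2 with rank above 5, or with mixed ranks all at least 3. Our examples are infinite. We do not decide whether there are finite ones.

### 1.3 Connection with earlier work

Our axiom is related to the hexagon properties of Shult and of El-Atrash and Shult (see [11]), and to the cube conditions of metric graph theory (see [3]).

Recognizing a geometry from prescribed residuals by Tits' local approach [17] goes back to Brouwer and Cohen [1]. Further instances are [8, Section 5], [9], and Onofrei's work [11] on spaces that are locally $\mathsf A_{n,3}$ or $\mathsf A_{n,4}$. We use the same tool, but derive the residuals from the axiom and treat all types together. No earlier classification of parapolar spaces is used.

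Lemma 5.5 is a version of a lemma of Cohen [4], and its proof adapts an idea from [13]. Section 8 is modelled on Tits' free construction of generalized polygons [16] and on Fraïssé's back-and-forth method.

### 1.4 Structure of the paper

**Section 2** states the results. **Sections 3 and 4** contain the definitions and describe the geometries. **Section 5** determines the relations between points and symplecta. **Sections 6, 7 and 8** prove Main Results 2.3, 2.2 and 2.4, respectively.

## 2 Main Results

Terminology is explained in Sections 3 and 4. A *quadrangle* is a closed path $(a,b,c,d)$ with $a\not\perp c$ and $b\not\perp d$. We write $\xi(a,c)$ for the symplecton (briefly, *symp*) through $a$ and $c$. A *generator* of a symp is a maximal singular subspace of it.

**Definition 2.1.** A *corner* consists of points $x,x_1,x_2,x_3,y_1,y_2,y_3$ such that

- $(x,x_i,y_k,x_j)$ is a quadrangle whenever $\{i,j,k\}=\{1,2,3\}$, and
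- $x_3^\perp$ contains no generator of $\xi(x_1,x_2)$.

It *closes* if there is a point $z$ such that $(x_k,y_i,z,y_j)$ is a quadrangle whenever $\{i,j,k\}=\{1,2,3\}$. The *cube axiom* says that every corner closes. The *local cube axiom* says that, for every point $p$, every corner contained in $p^\perp$ closes.

A *minuscule diagram* is a finite disjoint union of Coxeter diagrams, each with one marked node, from the list
$$\mathsf A_{n,k},\quad \mathsf B_{n,1},\quad \mathsf B_{n,n},\quad \mathsf D_{n,1},\quad \mathsf D_{n,n},\quad \mathsf E_{6,1},\quad \mathsf E_{7,7}.$$
The corresponding Grassmannians of thick buildings are the *minuscule geometries*. An *admissible diagram* arises from a minuscule one by joining a new node $0$ to all marked nodes by single bonds, and then marking only $0$. In particular, every irreducible Dynkin diagram with one marked node, not lying on a multiple bond, is admissible.

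**Main Result 2.2.** *Let $\Omega$ be a locally connected parapolar space of symplectic rank at least $3$ and of finite type. The following are equivalent.*

1. *$\Omega$ satisfies the local cube axiom.*
2. *Every point-residual of $\Omega$ is covered by a minuscule geometry.*
3. *$\Omega$ is a quotient of the Grassmannian of a thick building with an admissible diagram.*

Finite type is automatic if each point is on finitely many lines. It is also automatic if the symplectic rank is at least 4 and the singular subspaces have bounded dimension.

**Main Result 2.3.** *Let $\Gamma$ be a strong parapolar space of finite type with projective singular subspaces, or more generally a connected strong space of finite type. Then $\Gamma$ satisfies the cube axiom if and only if it is covered by a minuscule geometry.*

**Main Result 2.4.** *Let $\mathbb K$ be a field. Let $\mathcal P$ be a non-empty set of polar spaces of bounded rank at least $3$, each fully embedded in a projective space over $\mathbb K$. There is a locally connected strong parapolar space $\Omega$ of diameter $2$ with the following properties.*

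1. *Up to isomorphism its symps are exactly the members of $\mathcal P$, and every singular subspace lies in a symp.*
2. *Its automorphism group is transitive on the singular subspaces of each dimension. If $\mathcal P$ consists of one quadric, it is also transitive on the ordered pairs of non-collinear points.*
3. *It violates the local cube axiom, and is not a quotient as in Main Result 2.2.*

## 3 Preliminaries

General references are [2, 14].

### 3.1 Parapolar spaces

All geometries are partial linear spaces with at least three points on each line. We write $x\perp y$ if $x$ and $y$ are equal or collinear. In a *gamma space* each $x^\perp$ is a subspace. Polar spaces are non-degenerate and of finite rank.

A *symp* is a convex subspace that is a polar space of rank at least 2. It is generated by any two of its non-collinear points, under taking lines and common neighbours of non-collinear pairs. Distinct symps meet in a singular subspace, and the *trace* $u^\perp\cap\xi$ of a point $u\notin\xi$ is singular. A symp of rank 2 is a *quad*. A quad is either a *grid* (two lines on each point) or *thick* (at least three lines on each point).

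We use two elementary facts about a symp.

- If $a\not\perp b$, then $\{a,b\}^\perp$ is a polar space of rank one less, and its non-collinearity graph is connected.
- If $(a,b,b',a')$ is a quadrangle, collinearity is a bijection between the lines $ab$ and $a'b'$.

A *parapolar space* is a connected gamma space, not a polar space, in which each line lies in a symp, and so does each non-collinear pair with more than one common neighbour. It is *strong* if every pair at distance 2 lies in a symp. It has *symplectic rank at least $r$* if all symps have rank at least $r$. For $r=3$ this forces all singular subspaces to be projective [14, Section 13.4].

A *strong space* is a gamma space with projective singular subspaces in which every pair at distance 2 lies in a symp. It need not be connected.

### 3.2 The local structure

The *residual* $\Gamma_x$ has as points the lines through $x$, and as lines the planar pencils at $x$. For a subspace $Z\ni x$, let $Z_x$ be its set of lines through $x$. The sets $\xi_x$, with $\xi$ a symp, are the *blocks* of $\Gamma_x$. In a strong space any two non-collinear points of $\Gamma_x$ lie in a unique block. A parapolar space is *locally connected* if its residuals are connected.

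A strong space has *finite type* if its singular subspaces have bounded dimension, and each residual is generated, under forming blocks, by finitely many of its connected components. A parapolar space of symplectic rank at least 3 has *finite type* if its residuals do.

**Lemma 3.1.** *Let $\Omega$ be a strong space or a parapolar space of symplectic rank at least $3$. Then $\Omega_p$ is a strong space, whose symps are the $\xi_p$ with $\xi\ni p$ of rank at least $3$. It satisfies the cube axiom if and only if all corners in $p^\perp$ close.*

*Proof.* Lines $pa,pb$ at distance 2 in $\Omega_p$ give non-collinear points $a,b$ with a line of common neighbours through $p$. The first statement follows. Corners of $\Omega_p$ correspond to corners in $p^\perp$, so it remains to see that a point $z$ closing a corner in $p^\perp$ is collinear with $p$. If not, $\xi(z,p)$ contains all $y_i$, hence all $x_i$. Then $x_3\in\xi(x_1,x_2)$, which is excluded. ∎

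A *covering* of strong spaces is a surjection $\phi$ that maps lines onto lines, each $x^\perp$ bijectively onto $\phi(x)^\perp$, and symps isomorphically onto symps. Corners lift along coverings, and quadrangles map to quadrangles. So **the cube axiom descends along coverings**.

**Lemma 3.2.** *Let $\phi$ be a map from a non-empty strong space to a connected one. Suppose that it maps lines bijectively onto lines and induces isomorphisms of all residuals, matching their blocks. Then it is a covering.*

*Proof.* The map is bijective on each $x^\perp$, hence surjective, and it preserves distance 2. Let $x$ lie in a symp $\xi$, and let $\xi_x$ map onto $\zeta_{\phi(x)}$. Each point of $\xi\setminus x^\perp$ is collinear with two non-collinear points of $\xi\cap x^\perp$, so $\phi(\xi)\subseteq\zeta$. Hence all blocks of $\xi$ map onto blocks of $\zeta$, and $\phi(\xi)=\zeta$. As $\xi$ has diameter 2, the restriction is an isomorphism. ∎

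### 3.3 Useful theorems

For chamber systems see [12, 17]. A *2-covering* is a surjective morphism that is an isomorphism on all residues of rank at most 2.

**Theorem 3.3** (Tits [17]; for (i) and (ii) see also [12, Chapter 4]).

(i) *A connected chamber system of finite rank and Coxeter type $M$, all of whose rank $3$ residues are buildings, is 2-covered by a building of type $M$.*

(ii) *A 2-covering of a building by a connected chamber system is an isomorphism.*

(iii) *A residually connected geometry of type $\mathsf C_3$, in which two distinct points are incident with at most one line, is a building.*

**Lemma 3.4.** *Let $R$ be a connected chamber system of Coxeter type over $\{i,j,k\}$, with $k$ joined to neither $i$ nor $j$. If no two distinct chambers of an $\{i,j\}$-residue are $k$-adjacent, then $R$ is a building.*

*Proof.* Suppose that the $\{i,j\}$-residues $Q,Q'$ meet a common $k$-panel. The $\{i,k\}$- and $\{j,k\}$-residues are generalized digons, so every chamber of $Q$ is $k$-adjacent to one of $Q'$. This chamber is unique, and we obtain an isomorphism $Q\to Q'$. By connectivity every $k$-panel meets every $\{i,j\}$-residue exactly once. So $R$ is the product of $Q$ and a panel. ∎

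## 4 Description of the geometries

### 4.1 Grassmannians and their quotients

Let $\Delta$ be a thick building with type set $I$ and set of marked nodes $N$. The points of its *Grassmannian* are the residues of type $I\setminus N$. The *shadow* of a residue is the set of points meeting it. The lines are the shadows of the panels with type in $N$.

Let $\widetilde\Omega$ be such a Grassmannian with an admissible diagram. The lines through a point $p$ are the points of a minuscule geometry $\operatorname{Res}(p)$, defined by the residue $p$. We call $\Omega$ a *quotient* of $\widetilde\Omega$ if there is a surjection $\phi\colon\widetilde\Omega\to\Omega$ that maps lines bijectively onto lines and induces a covering $\operatorname{Res}(p)\to\Omega_{\phi(p)}$ for every $p$.

### 4.2 Minuscule geometries

A *sum* $\Lambda$ is a finite family of disjoint minuscule geometries of diameter at most 2, called its *factors*. Some factors that are projective spaces of positive dimension may be declared *oval*. We attach three objects to $\Lambda$.

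- The building $\Delta(\Lambda)$ is the product of the buildings of the factors.
- The diagram $D(\Lambda)$ has, besides the nodes of $\Delta(\Lambda)$, one new node for each factor. It is joined to the marked nodes of that factor, by a double bond if the factor is oval and by single bonds otherwise. Only the new nodes are marked.
- A *flat* is a set that meets each factor in a shadow or in the empty set.

The table lists all possible factors. It shows that $D(\Lambda)$ is minuscule.

| Factor | Component of $D(\Lambda)$ |
|---|---|
| point ($n=0$) or non-oval $\mathsf A_{n,1}$ | $\mathsf A_{n+1,1}$ |
| oval $\mathsf A_{n,1}$ | $\mathsf B_{n+1,n+1}$ |
| $\mathsf A_{m,1}\times\mathsf A_{n,1}$ | $\mathsf A_{m+n+1,m+1}$ |
| $\mathsf B_{n,1}$, $\mathsf D_{n,1}$ | $\mathsf B_{n+1,1}$, $\mathsf D_{n+1,1}$ |
| $\mathsf A_{n,2}$, $n\ge3$ | $\mathsf D_{n+1,n+1}$ |
| $\mathsf D_{5,5}$, $\mathsf E_{6,1}$ | $\mathsf E_{6,1}$, $\mathsf E_{7,7}$ |

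A residual $\Gamma_x$ is *standard* if it is partitioned into the factors of a sum, in such a way that:

- the non-oval factors are connected components of $\Gamma_x$;
- the oval factors consist of isolated points, and their lines are blocks;
- lines in different factors span a grid.

This structure is unique, since two lines lie in different factors exactly when they span a grid.

The following properties of the geometries in our list are well known; see [2, 14, 15].

**Fact 4.1.** *Let $\Gamma$ be a minuscule geometry with diagram $D$.*

(i) *$\Gamma$ is a connected strong space of finite type. Shadows are convex subspaces and are closed under non-empty intersection. Non-empty singular subspaces and symps are shadows, and a shadow minimal above a line is a plane or a quad. An isomorphism of minuscule geometries is induced by a unique isomorphism of their buildings, possibly permuting types.*

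(ii) *Each $\Gamma_x$ is standard, $D(\Gamma_x)=D$, and $\Delta(\Gamma_x)$ is the residue $x$. The map $Z\mapsto Z_x$ is an isomorphism from the poset of shadows through $x$ to that of flats of $\Gamma_x$.*

(iii) *The points of a symp $\xi$ nearest to a point $v$ form all of $\xi$, or a generator, or a single point $g$. In the last case $d(v,w)=d(v,g)+d(g,w)$ for all $w\in\xi$.*

Part (iii) can be read off in an apartment. Realize its points as a product of minuscule weight polytopes with edge length $\sqrt2$. Then $d(v,w)=\frac12\|v-w\|^2$, and $\xi$ appears as a cross-polytope $\{m\pm e_i\}$. The numbers $\epsilon_i=(v-m,e_i)$ satisfy $\epsilon_i\pm\epsilon_j\in\{0,\pm1\}$ for $i\ne j$, which leaves the three cases.

**Proposition 4.2.** *Minuscule geometries satisfy the cube axiom.*

*Proof.* Take a corner and put $\xi_k=\xi(x_i,x_j)$. By Fact 4.1(iii), $x_3^\perp\cap\xi_3=\{x\}$, and all points of $\xi_3\setminus x^\perp$ are at distance 3 from $x_3$. Hence $y_2^\perp\cap\xi_3$ lies in $x^\perp$, and so in $\xi_2\cap\xi_3=xx_1$. It therefore equals $\{x_1\}$, which gives $d(y_2,x_2)=3$. Likewise $d(y_1,x_1)=3$. In particular the $y_i$ are pairwise non-collinear.

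In $\xi(y_1,y_2)$, the points $y_1,y_2$ are at distance 2 from $y_3$, and $x_3$ is at distance 3. By Fact 4.1(iii), this symp has a unique point $z$ nearest to $y_3$, and $z\perp y_1,y_2,y_3$. As $d(x_k,y_k)=3$ for all $k$, the point $z$ closes the corner. ∎

### 4.3 Labelled chambers

Let $P$ be a point in a factor $K$ of a sum $\Lambda$. Let $\Lambda/P$ be the sum formed by the factors of $K_P$ and the factors of $\Lambda$ other than $K$. By Fact 4.1(ii):

- flats and chambers of $\Lambda$ through $P$ correspond to flats and chambers of $\Lambda/P$;
- $D(\Lambda/P)$ arises from $D(\Lambda)$ by deleting the node $K$ and marking its neighbours.

Flats form a lattice. By induction, every flat properly containing a flat $E$ is a join of flats minimal above $E$.

Fix a marked diagram $D$ with node set $I$ and marked set $N$. A *labelled chamber* $c$ of $\Lambda$ is a chamber of $\Delta(\Lambda)$ together with an isomorphism $D\to D(\Lambda)$. For $i\in N$, let $L_i(c)$ be its point in factor $i$. For $J\subseteq I$, define the flat
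$$F_J(c)=\{L_i(c') : i\in J\cap N,\ c'\text{ in the }(J\setminus N)\text{-residue of }c\}.$$
If $P=L_i(c)$, then $c$ induces a labelled chamber $c/P$ of $\Lambda/P$, and $F_{J\cup\{i\}}(c)$ corresponds to $F_J(c/P)$. By induction, $c$ is determined by the flats $F_J(c)$ with $i\in J$. Applying this to $c/P$ gives:

**Fact 4.3.** *Let $i\in N$, and let $j\ne i$ be marked or joined to $i$. Then $c$ is determined by $L_i(c)$ and the flats $F_J(c)$ with $i,j\in J$.*

## 5 Points and symps

In this section $\Gamma$ is a strong space satisfying the cube axiom. By Lemma 3.1, all results apply to its iterated residuals too.

A point $u$ *touches* $\xi$ at $x$ if $u^\perp\cap\xi=\{x\}$. Two disjoint subspaces are *parallel* if collinearity is an isomorphism between them.

### 5.1 Parallel symps

**Lemma 5.1.** *Let $u$ touch $\xi$ at $x$, and let $a\in\xi\cap x^\perp$, $a\ne x$.*

(i) *If $(x,a,a',u)$ is a quadrangle, then $a'$ touches $\xi$ at $a$.*

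(ii) *If $b\in\xi\cap x^\perp$ and $b\not\perp a$, then $b$ touches $\xi(u,a)$ at $x$.*

*Proof.* Put $\eta=\xi(u,a)$. Since $u^\perp$ meets every line of $\eta\cap\xi$, we have $\eta\cap\xi=xa$.

(i) Suppose that $w\in a'^\perp\cap\xi$ and $w\neq a$. Then $w\perp a$. Also $w\not\perp x$, as otherwise $w\in\eta\cap\xi=xa$ and $a'\perp x$. Choose $b\in\{x,w\}^\perp\setminus a^\perp$ and a quadrangle $(x,b,b',u)$. The points $x,a,b,u,b',a',w$ form a corner. It cannot close because $a'\perp w$, a contradiction.

(ii) Otherwise $b^\perp\cap\eta$ contains a line $M\ne xa$ through $x$. Choose a quadrangle $(x,a,a',u)$, and let $w\in M$ be collinear with $a'$. Then $w\not\perp a$, since otherwise $w\in\{a,b\}^\perp\subseteq\xi$ and $M=xa$. So $(a,x,w,a')$ is a quadrangle. Applying (i) twice, $w$ touches $\xi$ at $x$. This contradicts $w\perp b$. ∎

**Lemma 5.2.** *Let $u$ touch $\xi$ at $x$. Let $(x,a,a',u)$ and $(x,b,b',u)$ be quadrangles with $a,b\in\xi$ non-collinear. Then $a'\not\perp b'$, and $\zeta=\xi(a',b')$ is parallel to $\xi$.*

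*Proof.* Any $y\in\{a,b\}^\perp\setminus x^\perp$ completes a corner, so $a'\not\perp b'$. Put $\eta=\xi(u,a)$. By parts (ii), (i) and (ii) of Lemma 5.1 in turn, $b$ touches $\eta$ at $x$, then $b'$ touches $\eta$ at $u$, and then $x$ touches $\zeta$ at $u$.

Call $v\in\xi$ and $v'\in\zeta$ *matched* if $v'$ touches $\xi$ at $v$ and $v$ touches $\zeta$ at $v'$. Suppose that they are, and that $(v,w,w',v')$ is a quadrangle with $w\in\xi$ and $w'\in\zeta$. By Lemma 5.1(i), the lines $vw$ and $v'w'$ are then matched point by point. Thus $xa$ and $xb$ are matched lines.

Let $vc$ and $vd$ be matched lines with $c\not\perp d$, and let $y\in\{c,d\}^\perp\setminus v^\perp$. The corner $v,c,d,v',d',c',y$ closes with a point of $\{c',d'\}^\perp\subseteq\zeta$. So $cy$ and $dy$ are matched. Since the non-collinearity graph on $\{c,d\}^\perp$ is connected, all lines of $\xi$ through $c$ are matched.

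In particular all lines of $\xi$ through $a$ are matched, and this property passes from a point of $\xi$ to its neighbours. So all lines of $\xi$ are matched. By symmetry the same holds for $\zeta$. ∎

**Lemma 5.3.** *If $u\notin\xi$ and $U=u^\perp\cap\xi$ contains a line, then $U$ is a generator of $\xi$.*

*Proof.* Suppose not. Passing to residuals, we may assume that $U$ is a line. Take distinct points $x,h,h^*\in U$ and non-collinear points $x_1,x_2\in\xi\cap U^\perp$, and put $x_3=u$. Choose $y_k\in\{x_i,x_j\}^\perp$ such that $y_1$ and $y_2$ are collinear with only the point $h$ of $U$, and $y=y_3$ with only $h^*$. This is a corner. It closes with a point $y'\perp y$ of $\zeta=\xi(y_1,y_2)$.

By Lemma 5.2 in $\Gamma_h$, the symps $\xi_h$ and $\zeta_h$ are parallel. So $\xi\cap\zeta=\{h\}$, and each point of $\xi\cap h^\perp$ is collinear with a line of $\zeta$ through $h$. As $\{y,h\}^\perp\subseteq\xi$ misses $\zeta$, we have $y'\not\perp h$. As $\{y',h\}^\perp\subseteq\zeta$ misses $\xi$, the trace of $y'$ on $\xi$ misses $h^\perp$. Hence $y'$ touches $\xi$ at $y$.

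Take $a\in\{y,h\}^\perp$. On a line of $\zeta$ through $h$ collinear with $a$, take $a'\perp y'$. Then $a\not\perp y'$ and $a'\not\perp y$, so $(y,a,a',y')$ is a quadrangle. By Lemma 5.1(i), $a'$ touches $\xi$ at $a$. This contradicts $a'\perp h$. ∎

**Corollary 5.4.** *No point of $\Gamma_x$ touches a symp of $\Gamma_x$. The components of $\Gamma_x$ have diameter at most $2$, and two lines through $x$ lie in different components exactly when they span a quad.*

*Proof.* The first claim is Lemma 5.3. If $P,Q,R,S$ were a geodesic in $\Gamma_x$, then the trace of $P$ on $\xi(Q,S)$ would contain a line, and hence a point collinear with $S$. This is absurd. The last claim follows from Lemma 3.1. ∎

### 5.2 Quads and planes

**Lemma 5.5.** *If a line of a quad $\xi$ lies in a plane, then $\xi$ is a grid.*

*Proof.* Call $v\notin\xi$ *close* if its trace $T_v$ is a line. There is a close point $u$. Lemma 5.1(i) gives:

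$(*)$ If $(r,r',v',v)$ is a quadrangle with $r,r'\in\xi$ and $v$ close, then $v'$ is close.

**Claim 1.** *Let $v,v'$ be collinear close points. Their traces are equal or disjoint. If they are disjoint, all points of $vv'$ are close, and their traces meet and cover each transversal of $T_v$ and $T_{v'}$.*

Traces with a common point $w$ lie in one component of $\Gamma_w$, so they are equal by Corollary 5.4. A transversal of disjoint traces gives a quadrangle with $v$ and $v'$, and $(*)$ applies.

**Claim 2.** *If $v$ is close and a line $M\subseteq\xi$ misses $T_v$, then $M=T_{v'}$ for a close point $v'\perp v$.*

Take a quadrangle $(m_1,l_1,l_2,m_2)$ with $m_i\in M$ and $l_i\in T_v$. Put $\eta=\xi(v,m_1)$. The point $l_2$ does not touch $\eta$, so by Lemma 5.1(i) neither does $m_2$. Thus $m_2^\perp\cap\eta$ contains a line through $m_1$. Its point $v'$ collinear with $v$ is as required.

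Assume now that $\xi$ is thick. Any two intersecting lines of $\xi$ miss a third, so by Claim 2 every line is a trace. Claims 1 and 2 then give:

(R) A line of $\xi$ that meets two transversals of a pair of disjoint lines meets all their transversals.

Indeed, such a line must be one of the traces described in Claim 1.

Take $l\in T_u$, two further lines $lm$ and $ln$ of $\xi$, and a line $M\ne lm$ of $\xi$ through $m$. Let $u'\perp u$ have trace $M$. By Corollary 5.4, $\eta=\xi(u,n)$ is a quad, and it contains neither $m$ nor $u'$. The point $m$ does not touch $\eta$, since otherwise $u$ would touch $\xi$ by Lemma 5.1(ii). By Lemma 5.1(i), $u'$ does not touch $\eta$ either. So $u'^\perp\cap\eta$ is a line through $u$, other than $ul$. Let $u''$ be its point collinear with $n$.

Then $u,u',u''$ span a plane. By $(*)$, $u''$ is close. Its trace contains $n$ but not $l$, so the three traces are pairwise disjoint.

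Let $y\in M$ be collinear with $n$. Let $tr$ be a transversal of $lm$ and $ny$ other than $ln$ and $M$, with $t\in lm$ and $r\in ny$. By Claim 1, $t\in T_v$ and $r\in T_{v'}$ for some $v\in uu'\setminus\{u'\}$ and $v'\in u'u''\setminus\{u'\}$. The lines $vv'$ and $uu''$ meet in a point $b$.

By Claim 1, $T_b$ meets $ln$. It also meets $tr$: this is Claim 1 if $T_v\neq T_{v'}$, and otherwise $T_b=T_v$. By (R), $T_b$ meets $M=T_{u'}$. Since $b\perp u'$, Claim 1 gives $T_b=M$. But $M$ misses $ln$, a contradiction. ∎

## 6 Strong spaces

We prove Main Result 2.3. One direction follows from Proposition 4.2, because the cube axiom descends along coverings.

For the other, let $\Gamma$ be a connected strong space of finite type satisfying the cube axiom. We use induction on the largest dimension of a singular subspace. The case of a single point is trivial.

### 6.1 The residuals

**Proposition 6.1.** *Every $\Gamma_x$ is standard.*

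*Proof.* Let $K$ be a component of $\Gamma_x$ with more than one point. We first check that $K$ has finite type. If $K_P$ is disconnected, then $P$ lies in a quad $B$ of $K$. No point touches $B$, so each line of $K$ through $P$ lies in $B$ or is coplanar with a line of $B$ through $P$. By Lemma 5.5, $K_P$ is a single block or has two components.

By induction $K$ is covered by a minuscule geometry $\widetilde K$. No point of $\widetilde K$ touches a symp, since this can be tested in the residuals. So $\widetilde K$ has diameter at most 2, as in Corollary 5.4, and the covering is an isomorphism. By Corollary 5.4 and Lemma 5.5, each member of $K$ spans a grid with each line through $x$ outside $K$.

By Lemma 5.5, a block through two isolated points consists of isolated points. So these points, with their blocks, form a linear space. We verify Pasch's axiom, writing $[A,B]$ for the block through $A$ and $B$.

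Let $P=xu$, $A=xa$ and $C$ form a triangle. Let $B=xb\in[A,C]$ and $A^*\in[P,A]$ be different from its vertices. The point $u$ touches the quad $\xi$ with block $[A,C]$. Let $\zeta=\xi(a',b')$ be as in Lemma 5.2, and let $a^*\in A^*$ be collinear with $a'$. Lemma 5.2, applied to $x$ and $\zeta$, shows that $\xi^*=\xi(a^*,b)$ is parallel to $\zeta$. Move $C$ to $\zeta$ and then to $\xi^*$ by these two parallelisms. It stays in the quad spanned by $P$ and $C$. Hence $[A^*,B]$ meets $[P,C]$.

By the Veblen–Young theory, the isolated points therefore split into projective spaces with thick lines, possibly single points. Points of different ones form blocks of size two. Finite type leaves finitely many factors, each of finite dimension. ∎

**Lemma 6.2.** *Let $\pi\ni x$ be a plane, and let $L=xy$ lie outside the factor containing $\pi_x$. Then $y$ lies in a plane parallel to $\pi$.*

*Proof.* Let $x,a,b$ span $\pi$, and take quadrangles $(x,a,a',y)$ and $(x,b,b',y)$. They lie in distinct grids. So $ya'$ and $yb'$ are distinct lines outside the factor of $L$ in $\Gamma_y$. If $a'\not\perp b'$, then $x$ touches $\xi(a',b')$, and Lemma 5.2 gives $a\not\perp b$, which is false. Hence $y,a',b'$ span a plane $\pi'$.

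Since the two grids meet only in $L$, $(a,b,b',a')$ is a quadrangle. It gives a bijection $m\mapsto m'$ from $ab$ to $a'b'$. The line $ym'$ is outside the factor of $L$, so it lies in the grid spanned by $L$ and $xm$. These grids contain all collinear pairs between $\pi$ and $\pi'$, so collinearity is a bijection $\pi\to\pi'$. It preserves lines, because $a$ and $b$ were arbitrary. ∎

### 6.2 Transport along lines

For a line $L$, let $S(L)$ be the set of planes and quads containing $L$. For $x\in L$ we identify the points of $\Gamma_x/L$ with $S(L)$, as follows. The lines through $L$ of its own factor correspond to the planes or thick quads on $L$. A point of another factor corresponds to the grid that it spans with $L$.

**Lemma 6.3.** *The resulting structure of a sum on $S(L)$ does not depend on $x\in L$.*

*Proof.* Let $y\in L\setminus\{x\}$. The structure on the planes through $L$ is given by the singular 3-spaces and the symps containing $L$. These do not depend on $x$.

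Suppose that $L$ lies in an oval factor $K$. A line of $K_L$ consists of the quads joining $L$ to the lines through $x$ of a thick quad $\xi$ touched by $y$. By Lemma 5.2, the same quads join $L$ to the lines through $y$ of a quad parallel to $\xi$.

Finally, the grids on $L$ give a bijection between the complements of the factor of $L$ in $\Gamma_x$ and in $\Gamma_y$. This bijection and its inverse preserve blocks by Lemma 5.2, and lines by Lemma 6.2. ∎

The diagram $D(\Gamma_x)$ is recovered from $S(L)$ by adding one node. It is joined by single bonds to the factors consisting of planes, and by a double bond to a factor consisting of thick quads. By connectivity, all $D(\Gamma_x)$ are isomorphic to one minuscule diagram $D$. Let $I$ be its node set and $N$ its marked set.

For $x,y\in L$, Lemma 6.3 gives a lattice isomorphism $t_{xy}$ from the flats of $\Gamma_x$ containing $L$ to those of $\Gamma_y$. We have $t_{yz}t_{xy}=t_{xz}$ for $x,y,z\in L$. Moreover,
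$$t_{xy}(Z_x)=Z_y\quad\text{for each symp or singular subspace }Z\supseteq L,\tag{1}$$
since both flats correspond to the members of $S(L)$ inside $Z$. If $Z\ni x$ and $Z'\ni y$ are parallel planes or quads, then
$$t_{xy}(Z_x\vee L)=Z'_y\vee L.\tag{2}$$
This follows by applying (1) to the symps that join $L$ to the lines of $Z$ through $x$.

**Lemma 6.4.** *Let $Y\ni x$ be a plane or a quad. The composition of the maps $t$ along a closed path in $Y$ based at $x$ fixes every flat containing $Y_x$.*

*Proof.* If $Y$ is a grid, its closed paths are generated by quadrangles and paths within lines, so we may assume that the path is a quadrangle. It suffices to consider a flat $E$ minimal above $Y_x$. By Fact 4.1(i) there are three cases.

*Case 1: $E=Y_x\vee xx'$, where $xx'$ lies in a factor missing $Y_x$, or in an oval factor containing $Y_x$.* By Lemma 5.2 or 6.2, $x'$ lies in a subspace $Y'$ parallel to $Y$. For $y\in Y$ put $E_y=Y_y\vee yy'$, where $y'\in Y'$ is collinear with $y$. For collinear $y,z\in Y$, let $\eta$ be the symp containing $y,z,z',y'$. Then $E_y=Y_y\vee\eta_y$, and (1) gives $t_{yz}E_y=Y_z\vee\eta_z=E_z$.

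*Case 2: $Y$ is a plane and $E=Z_x$, with $Z\supset Y$ a singular subspace or a symp.* Apply (1).

*Case 3: $Y$ is a grid, the path is $(x,a,b,y)$ up to reversal, and $E=Z_x\vee xy$ for a plane or thick quad $Z\supset xa$.* Let $Z'\ni y$ be parallel to $Z$. It contains $yb$. By (1) and (2), both $t_{ab}t_{xa}$ and $t_{yb}t_{xy}$ send $E$ to $Z'_b\vee ab$. ∎

### 6.3 The chamber system

Let $\mathcal C(\Gamma)$ consist of the pairs $(x,c)$, with $c$ a labelled chamber of $\Gamma_x$. Define adjacency as follows.

- For $j\notin N$, two pairs are $j$-adjacent if they have the same point $x$, the same labelling, and $j$-adjacent chambers of $\Delta(\Gamma_x)$.
- For $i\in N$, the pairs $(x,c)$ and $(y,c')$ are $i$-adjacent if $L_i(c)=L_i(c')=:L$ and $c/L=c'/L$.

By Lemma 6.3, an $i$-panel has exactly one chamber at each point of $L$. In it, $F_J(c')=t_{xy}F_J(c)$ whenever $i\in J$.

**Lemma 6.5.** *$\mathcal C(\Gamma)$ is a chamber system of type $D$.*

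*Proof.* Residues of type $\{i,j\}$ with $i,j\notin N$ lie in a building $\Delta(\Gamma_x)$. So let $i\in N$. If $j$ is neither marked nor joined to $i$, an $\{i,j\}$-residue is the product of a line $L$ and a $j$-panel of $\Delta(S(L))$.

Otherwise $F_{\{i,j\}}(c)=Y_x$, where $Y$ is a grid, a plane or a thick quad, according as $i$ and $j$ are unjoined, singly joined or doubly joined. By (1), $Y$ is constant on the residue. Send $(x,c)$ to the flag $(x,L_i(c))$ of $Y$, or just to $x$ if $Y$ is a grid. This maps the residue to the building of $Y$, bijectively on panels and hence surjectively.

Along a gallery in the residue, the flats $F_J$ with $i,j\in J$ are only changed by the maps $t$. By Lemma 6.4 and Fact 4.3, two chambers with the same image are equal. So the residue is isomorphic to the building of $Y$. ∎

The proof shows the following for every $\{i,j\}$-residue through $(x,c)$.

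$(\dagger)$ Its chambers lie at the points of a subspace $Y$ with $Y_x=F_{\{i,j\}}(c)$. Those at $x$ form the $(\{i,j\}\setminus N)$-residue of $c$.

**Lemma 6.6.** *Every rank $3$ residue $R$ of $\mathcal C(\Gamma)$ is a building.*

*Proof.* Let $R$ have type $\{i,j,k\}$. By $(\dagger)$, distinct chambers of an $\{i,j\}$-residue are never $k$-adjacent. Indeed, for $k\in N$ the line $L_k(c)$ is not in $Y$, and for $k\notin N$ this is a property of the building $\Delta(\Gamma_x)$. So Lemma 3.4 settles the disconnected types. Types missing $N$ give residues of some $\Delta(\Gamma_x)$.

There remain, with $i\in N$, the types
$$i-j-k,\qquad i-j=k,\qquad j-i-k,\qquad i=j-k.$$

In the first three, $F_{\{i,j,k\}}(c)=Z_x$, where $Z$ is respectively a singular 3-space, a thick rank 3 symp, or a non-thick rank 3 symp. By (1), $Z$ is constant on $R$. The point $x$, the line $L_i(c)$ and the one or two planes on that line given by $c$ form a chamber of the building of $Z$. By the proof of Lemma 6.5, this map is bijective on rank 2 residues. Theorem 3.3(ii) applies.

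For the last type, call the residues of $R$ of types $\{j,k\}$, $\{i,k\}$ and $\{i,j\}$ respectively *vertices*, *edges* and *faces*. They lie over points, lines and quads of $\Gamma$, and are incident when they meet. The chambers of a face correspond bijectively to the flags of its quad. Those of an edge correspond bijectively to pairs consisting of a point on its line and a chamber of a $k$-panel, and the latter chambers give distinct quads.

Hence two incident objects meet in a single panel. Three pairwise incident objects share exactly one chamber, namely the chamber of the face over the corresponding point-line flag. So $R$ is the chamber system of a residually connected $\mathsf C_3$ geometry, with the faces as points and the edges as lines.

Distinct edges of a face lie over distinct lines, and distinct faces on an edge lie over distinct quads. Two quads share at most one line. So Theorem 3.3(iii) applies. ∎

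*Proof of Main Result 2.3.* By Theorem 3.3(i), a connected component of $\mathcal C(\Gamma)$ is 2-covered by a building of type $D$. It is thick because all panels are. Let $\widetilde\Gamma$ be its Grassmannian.

By Theorem 3.3(ii), each point $\tilde x$ of $\widetilde\Gamma$, being a residue of type $I\setminus N$, maps isomorphically onto some $\Delta(\Gamma_x)$. Put $\phi(\tilde x)=x$. The description of the panels shows that $\phi$ maps lines bijectively onto lines. By Fact 4.1(ii) it induces isomorphisms of sums $\widetilde\Gamma_{\tilde x}\to\Gamma_x$, and these match blocks. By Lemma 3.2, $\phi$ is a covering. ∎

## 7 Parapolar spaces of symplectic rank at least 3

*Proof of Main Result 2.2.* Lemma 3.1 and Main Result 2.3 give (1) ⇔ (2). The implication (3) ⇒ (2) holds by definition. Assume (1).

For a line $L$ and $p\in L$, the residual of $\Omega_p$ at $L$ consists of the planes through $L$. Its lines and blocks come from the singular 3-spaces and the symps through $L$. It therefore does not depend on $p$, and we call it $\Omega_L$. By Section 6 and connectivity, all $\Omega_L$ are standard, with one diagram $D$. Let $\widehat D$ be the admissible diagram obtained by adding the node $0$ to $D$.

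Let $\mathcal C$ consist of the triples $(p,L,c)$, with $p\in L$ and $c$ a labelled chamber of $\Omega_L$. For fixed $p$, use the adjacencies of $\mathcal C(\Omega_p)$. Call two triples $0$-adjacent if they agree in $L$ and $c$.

**Claim 1.** *$\mathcal C$ has type $\widehat D$.*

Only types containing $0$ need checking. For $j\notin N$, a $\{0,j\}$-residue is the product of $L$ and a $j$-panel of $\Delta(\Omega_L)$.

For $i\in N$, the point of $c$ in factor $i$ is a plane $\pi\supset L$. The points of $\Omega_L/\pi$ are the singular 3-spaces and the rank 3 symps containing $\pi$. Any two lines of $\pi$ meet in some point $p$. So Lemma 6.3, applied in $\Omega_p$, shows that the sum $\Omega_L/\pi$ is independent of $L\subset\pi$. Both $0$-adjacency and $i$-adjacency preserve $\pi$ and $c/\pi$, and $c$ is determined by $L$, $\pi$ and $c/\pi$. Hence the $\{0,i\}$-residue is the flag system of $\pi$.

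**Claim 2.** *Every rank $3$ residue of $\mathcal C$ is a building.*

For types missing $0$ this is Lemma 6.6. The disconnected types containing $0$ are of two kinds, and Lemma 3.4 applies to both.

- Type $\{0,j,k\}$ with $j,k\notin N$. The point $p$ is constant on a $\{j,k\}$-residue, whereas distinct $0$-adjacent chambers have distinct points.
- Type $\{0,i,k\}$ with $i\in N$, and $k\notin N$ not joined to $i$. The flag $(p,L)$ is constant on a $k$-panel, and it determines the chamber within a $\{0,i\}$-residue.

In a connected type $\{0,i,j\}$, we have $i\in N$, and $j$ is marked in $D$ or joined to $i$. The $\{i,j\}$-residue is then the building of a plane or quad $Z_p$ of $\Omega_p$, where $Z$ is a singular 3-space or a rank 3 symp of $\Omega$. The subspace $Z$ is determined by $F_{\{i,j\}}(c)$, so $0$-adjacency preserves it. The residue maps to the building of $Z$, bijectively on rank 2 residues by Claim 1 and Lemma 6.5. Theorem 3.3(ii) applies.

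By Theorem 3.3(i), a component of $\mathcal C$ is 2-covered by a thick building of type $\widehat D$. Each point $\tilde p$ of its Grassmannian 2-covers a component of some $\mathcal C(\Omega_p)$. Put $\phi(\tilde p)=p$.

The $0$-panels show that $\phi$ maps lines bijectively onto lines. By the last step of Section 6, $\operatorname{Res}(\tilde p)\to\Omega_p$ is a covering. In particular every line through $p$ lifts, so $\phi$ is surjective by connectivity. ∎

## 8 Parapolar spaces that do not come from buildings

We prove Main Result 2.4. In this section every line carries a cross-ratio with values in $\mathbb K$, and isomorphisms are required to preserve it. The members of $\mathcal P$ get their cross-ratios from their embeddings.

A subspace $Y$ of a gamma space is *closed* if $v^\perp\cap Y$ is singular for all $v\notin Y$. By a symp we now mean a closed copy of a member of $\mathcal P$. A closed subspace containing two non-collinear points of a symp contains that symp.

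A *prespace* is a gamma space in which every singular subspace and every quadrangle lies in a symp. It is *complete* if every non-collinear pair lies in a symp.

### 8.1 Amalgamation and completion

**Lemma 8.1.** *Let $X_1,X_2$ be prespaces that meet in a common subspace $Y$, on which they induce the same structure. Suppose that $Y$ is closed in $X_1$, and that each symp of $X_1$ inside $Y$ is a symp of $X_2$. Then $X_1\cup X_2$, with the lines of $X_1$ and $X_2$, is a prespace. Its symps are those of $X_1$ and $X_2$.*

*Proof.* Every clique lies in $X_1$ or in $X_2$. So the union is a gamma space in which every singular subspace lies in some $X_i$.

A point of $X_1\setminus Y$ has a singular trace on $X_2$. Hence $X_2$ and its symps are closed. A symp of $X_1$ not contained in $Y$ meets $Y$ in a singular subspace, so it also remains closed.

A quadrangle contained in neither $X_i$ would have a vertex in $X_1\setminus Y$ collinear with two non-collinear points of $Y$. This is impossible. So every quadrangle lies in an old symp, and there are no new symps. ∎

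**Lemma 8.2.** *Every prespace $X$ is a subspace of a complete prespace in which its symps remain symps. This can be arranged so that no new point is collinear with three pairwise non-collinear points of $X$.*

*Proof.* Let $a\not\perp b$ lie in no symp. Then $S=\{a,b\}^\perp$ is singular, possibly empty. Put $A=\langle a,S\rangle$ and $B=\langle b,S\rangle$. By the gamma property, no $a'\in A\setminus S$ is collinear with any $b'\in B\setminus S$. So $A\cup B$ is a subspace.

It is also closed. Indeed, let $v\perp a',b'$. If $v\perp S$, then $v\perp a,b$, so $v\in S$. Otherwise $(a',v,b',s)$ is a quadrangle for some $s\in S$. Its symp contains $S$, $a'$ and $b'$, hence $a$ and $b$, a contradiction.

Take a new copy $\Pi$ of a member of $\mathcal P$ with a singular subspace $A_0\cong A$, and let $S_0$ be the image of $S$. Choose $b_0\in\Pi$ with $b_0^\perp\cap A_0=S_0$. The isomorphism $S\to S_0$ is projective linear, so it extends to $B\to\langle b_0,S_0\rangle$. Glue $\Pi$ to $X$ along $A\cup B$, using Lemma 8.1. Now $a$ and $b$ lie in a symp. The old neighbours of each new point lie in the two cliques $A$ and $B$.

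Repeat this transfinitely, taking unions at limit stages. The unions are prespaces, since singular subspaces have bounded dimension and symps stay closed. ∎

If the symps of a complete prespace remain symps in a larger prespace, then it is closed in the larger one.

### 8.2 Proof of Main Result 2.4

**A corner that does not close.** Glue two copies $\xi_3,\xi'$ of a member of $\mathcal P$ along a line $U=px$. Choose non-collinear points $x_1,x_2\in\xi_3\cap U^\perp$, and a point $x_3\in(\xi'\cap U^\perp)\setminus U$. Apply the gluing step of Lemma 8.2 to the pairs $x_1,x_3$ and $x_2,x_3$. This gives symps $\xi_2$ and $\xi_1$ with $\xi_1\cap\xi_2\cap\xi_3=U$.

Choose $y_k\in\{x_i,x_j\}^\perp$ with $y_k^\perp\cap U=\{p\}$. Since $x_3^\perp\cap\xi_3=U$ is not a generator, we obtain a corner in $p^\perp$.

Points lying in two of the four symps are collinear with all of $U$. So all neighbours of $y_k$ lie in $\xi_k$. Hence the $y_k$ are pairwise non-collinear, and $\{y_1,y_2,y_3\}^\perp\subseteq U\subseteq x_1^\perp$. The corner does not close.

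Add a disjoint copy of every member of $\mathcal P$, and let $X_0$ be a completion as in Lemma 8.2. The corner does not close in $X_0$. Nor does it close in any prespace in which $X_0$ is closed.

**Adding automorphisms.** Let $X$ be complete, and let $f\colon Y\to Y'$ be an isomorphism between closed subspaces of $X$. Glue a second copy of $X$ to $X$, identifying its copy of $Y$ with $Y'$ through $f$. Complete the result. In the new prespace, $f$ extends to an isomorphism from $X$ onto a closed subspace.

Construct $X_{n+1}$ from $X_n$ by doing this successively for all isomorphisms between closed subspaces of $X_n$. Put $\Omega=\bigcup_n X_n$. Every such isomorphism extends to an automorphism of $\Omega$: extend it and its inverse alternately, and take the union.

**Conclusion.** The space $\Omega$ is a complete prespace containing two symps with no collinearity between them. So it is a strong parapolar space of diameter 2. It is locally connected because its symps have rank at least 3. Property (1) holds by construction.

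Each singular subspace and each symp is closed and lies in some $X_n$. So isomorphisms between them extend to automorphisms of $\Omega$. Together with Witt's theorem, this gives (2).

The corner above shows that the local cube axiom fails. The implications (3) ⇒ (2) ⇒ (1) of Main Result 2.2 did not use finite type. Hence $\Omega$ is not a quotient, which proves (3). ∎

## References

1. A. E. Brouwer, A. M. Cohen, Local recognition of Tits geometries of classical type, *Geom. Dedicata* 20 (1986).
2. F. Buekenhout, A. M. Cohen, *Diagram Geometry*, Springer, 2013.
3. J. Chalopin, V. Chepoi, H. Hirai, D. Osajda, Weakly modular graphs and nonpositive curvature, arXiv:1409.3892.
4. A. M. Cohen, On a theorem of Cooperstein, *European J. Combin.* 4 (1983).
5. A. M. Cohen, B. N. Cooperstein, A characterization of some geometries of Lie type, *Geom. Dedicata* 15 (1983).
6. E. E. Shult, Parapolar spaces with the "Haircut" Axiom, *Innov. Incidence Geom.* 15 (2017); revised by A. M. Cohen, A. De Schepper, J. Schillewaert and H. Van Maldeghem (2022).
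7. B. N. Cooperstein, A characterization of some Lie incidence structures, *Geom. Dedicata* 6 (1977).
8. A. De Schepper, J. Schillewaert, H. Van Maldeghem, M. Victoor, On exceptional Lie geometries, *Forum Math. Sigma* 9 (2021).
9. F. Ihringer, P. Jansen, L. Lambrecht, Y. Neyt, D. Rijpert, H. Van Maldeghem, M. Victoor, Local recognition of the point graphs of some Lie incidence geometries, arXiv:2310.09649.
10. A. Kasikova, E. E. Shult, Point-line characterizations of Lie geometries, *Adv. Geom.* 2 (2002).
11. S. Onofrei, A characterization of two classes of locally truncated diagram geometries, *Adv. Geom.* 4 (2004).
12. M. Ronan, *Lectures on Buildings*, Academic Press, 1989.
13. J. Schillewaert, H. Van Maldeghem, Imbrex geometries, arXiv:1309.3304.
14. E. E. Shult, *Points and Lines*, Springer, 2011.
15. J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer, 1974.
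16. J. Tits, Endliche Spiegelungsgruppen, die als Weylgruppen auftreten, *Invent. Math.* 43 (1977).
17. J. Tits, A local approach to buildings, in *The Geometric Vein*, Springer, 1981.
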